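\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PHI}{\operatorname{PHI}}
\newcommand{\JJ}{\operatorname{J}}
\newcommand{\VD}{\operatorname{VD}}

\begin{document}

\title{On the jump kernels of subordinated diffusions:\\
a direct proof from the Harnack inequality}
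\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which jump kernels of polynomial type can be obtained, up to constants, by
subordinating a diffusion that satisfies the parabolic Harnack inequality?
Liu and Murugan answered this with an integral test, which also decides whether
any jump process with such a kernel exists. We give an elementary proof of
their theorem in full generality. It starts from the Harnack inequality itself,
and it does not use the existence of a heat kernel, the sub-Gaussian estimates,
reverse volume doubling or the Poincar\'e inequality. Necessity and sufficiency
of the test are read off from a single identity.
\end{abstract}

\section{Introduction}

Brownian motion on $\bR^n$, observed at the times given by an independent
$\alpha/2$-stable subordinator, is a jump process whose kernel is a multiple of
$|x-y|^{-n-\alpha}$. There are two ways to see that one needs $\alpha<2$. If
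$\alpha\ge2$, then $t^{-1-\alpha/2}\,dt$ is not a L\'evy measure, so the
subordinator does not exist. Also, if $\alpha \ge 2$, then the energy
\[
\iint \frac{(f(x)-f(y))^2}{|x-y|^{n+\alpha}}\,dx\,dy
\]
is finite only for constant $f$ (see \cite{Bre}), so the jump process does not
exist either. Liu and Murugan \cite[Theorem 2.3]{LM} proved that these two
obstructions coincide for every jump kernel of polynomial type, on every
unbounded doubling space with a diffusion that satisfies the parabolic Harnack
inequality.

Their proof rests on a substantial amount of theory. It first obtains
connectedness and reverse volume doubling, in order to convert the Harnack
inequality into sub-Gaussian heat kernel estimates by \cite{BGK,GT,GHL}. It then
quotes conservativeness and the Poincar\'e inequality from \cite{GHL}, an
estimate for a time integral of the heat kernel from \cite[Lemma 4.2]{BKKL}, and
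the description of subordinated Dirichlet forms from \cite{Oku}.

The proof given here needs none of these results. Its tools are the spectral
theorem and the basic properties of Dirichlet forms and subordinators, and it has
two parts.
\begin{enumerate}[(a)]
\item The jump kernel depends only on crude bounds for the diffusion semigroup,
at one time for each dyadic scale. These bounds follow from the Harnack
inequality by a short induction and the Cauchy--Schwarz inequality.
\item Putting an atom at each of these times gives a measure $\nu$, which is a
L\'evy measure exactly when the integral test holds. In either case, the jump
energy of $f$ is comparable to $\int\phi\,d\kappa_f$, where
$\phi(\lambda)=\int(1-e^{-\lambda t})\,\nu(dt)$ and $\kappa_f$ is the spectral
measure of $f$. If $\nu$ is a L\'evy measure, then $\int\phi\,d\kappa_f$ is the
subordinated Dirichlet form. If it is not, then $\phi=\infty$ on $(0,\infty)$,
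and the energy can only be $0$ or $\infty$.
\end{enumerate}
Remark \ref{r:prev} explains the relation to earlier work and the origin of the
ideas that we borrow.

\section{Framework and result}

\subsection{Dirichlet forms and jump kernels}

The setting is that of \cite{LM}, and \cite{FOT} is our reference for Dirichlet
forms. Let $(M,d)$ be an unbounded, complete, separable, locally compact metric
space, and let $\mu$ be a Radon measure of full support. We write $B(x,r)$ for
open balls, $V(x,r)=\mu(B(x,r))$, and $\langle\cdot,\cdot\rangle$ for the inner
product of $L^2=L^2(M,\mu)$. We assume \emph{volume doubling}:
\begin{equation}\tag{$\VD$}
V(x,2r)\le C_D V(x,r)\quad\text{for all } x\in M,\ r>0.
\end{equation}
Balls are then totally bounded, and hence relatively compact.

Let $(\sE^c,\sF^c)$ be a strongly local, regular Dirichlet form on $L^2$, with
generator $\sL$, semigroup $P_t=e^{t\sL}$ and Hunt process $X$. Each $P_t$ is
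symmetric, preserves positivity, and is a contraction on $L^1$ and $L^\infty$.
For $f\in L^2$, let $\kappa_f$ be the spectral measure of $f$ with respect to
$-\sL$, so that
$\langle P_tf,f\rangle=\int_{[0,\infty)}e^{-\lambda t}\,\kappa_f(d\lambda)$.

A \emph{scale function} is a homeomorphism $\psi$ of $[0,\infty)$ such that, for
some $C\ge1$ and $0<\beta_1\le\beta_2$,
\begin{equation}\label{e:sf}
C^{-1}(R/r)^{\beta_1}\le\frac{\psi(R)}{\psi(r)}\le C(R/r)^{\beta_2}
\quad\text{whenever } 0<r\le R.
\end{equation}
A Dirichlet form $(\sE^j,\sF^j)$ on $L^2$ is of \emph{pure jump type with kernel}
$J$ if $J\ge0$ is a symmetric Borel function on $(M\times M)\setminus\diag$ and
\[
\sE^j(f,f)=\iint_{x\ne y}(f(x)-f(y))^2J(x,y)\,\mu(dx)\,\mu(dy)
\quad\text{for all } f\in\sF^j.
\]
For a scale function $\psi_j$, the kernel satisfies $\JJ(\psi_j)$ if
\begin{equation}\tag{$\JJ(\psi_j)$}
J(x,y)\asymp\frac{1}{V(x,d(x,y))\,\psi_j(d(x,y))}
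\quad\text{for $\mu\otimes\mu$-a.e.\ $(x,y)$ with } x\ne y.
\end{equation}

\noindent{\bf Notation.} Inequalities between functions on $M$ are meant
$\mu$-a.e., and $\sup$ and $\inf$ are essential. The symbols $\lesssim$,
$\gtrsim$ and $\asymp$ hide constants that depend only on the data, and never on
points, radii, times, sets or functions.

\subsection{Parabolic Harnack inequality}

Let $I$ be an open interval and $B$ a ball. A function $v:I\to\sF^c$ is
\emph{caloric} in $I\times B$ if it is weakly differentiable in $L^2(B)$ and
$\langle v'(s),g\rangle+\sE^c(v(s),g)=0$ for all $s\in I$ and
$g\in\sF^c\cap C_{\mathrm c}(B)$.

\begin{definition}\label{d:phi}
Let $\psi_c$ be a scale function. The form $(\sE^c,\sF^c)$ satisfies
$\PHI(\psi_c)$ if there are $0<C_1<C_2<C_3<C_4$, $C_5>1$ and $\delta\in(0,1)$
with the following property. Whenever $v$ is caloric, bounded and non-negative
in a cylinder $Q=(a,a+\psi_c(C_4\rho))\times B(x,\rho)$, we have
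$\sup_{Q_-}v\le C_5\inf_{Q_+}v$, where
\begin{align*}
Q_-&=(a+\psi_c(C_1\rho),\,a+\psi_c(C_2\rho))\times B(x,\delta\rho),\\
Q_+&=(a+\psi_c(C_3\rho),\,a+\psi_c(C_4\rho))\times B(x,\delta\rho).
\end{align*}
\end{definition}

\subsection{Subordinators and L\'evy measures}

A Borel measure $\nu$ on $(0,\infty)$ is a \emph{L\'evy measure} if
$\int(1\wedge t)\,\nu(dt)<\infty$. In that case there is a subordinator $S$ with
$\bE e^{-\lambda S_t}=e^{-t\phi(\lambda)}$, where
\begin{equation}\label{e:phi}
\phi(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda t})\,\nu(dt),\qquad\lambda\ge0;
\end{equation}
see \cite[Chapter 5]{SSV}. We always take $S$ independent of $X$. Formula
\eqref{e:phi} defines $\phi:[0,\infty)\to[0,\infty]$ for any $\nu$, and
$\phi(0)=0$. Since
$(1-e^{-\lambda})(1\wedge t)\le1-e^{-\lambda t}\le(1+\lambda)(1\wedge t)$, there
are only two possibilities:
\begin{equation}\label{e:dich}
\begin{cases}
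\phi(\lambda)\lesssim1+\lambda\ \text{ for all }\lambda\ge0,
 &\text{if $\nu$ is a L\'evy measure,}\\
\phi(\lambda)=\infty\ \text{ for all }\lambda>0,&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}[Liu--Murugan]\label{t:main}
Suppose that $(M,d,\mu)$ satisfies $\VD$ and that $(\sE^c,\sF^c)$ satisfies
$\PHI(\psi_c)$. For every scale function $\psi_j$, the following three conditions
are equivalent.
\begin{enumerate}[(a)]
\item Some regular Dirichlet form on $L^2$ of pure jump type has a kernel
satisfying $\JJ(\psi_j)$.
\item For some subordinator $S$, the Dirichlet form of $X\circ S$ is regular and
of pure jump type, and its kernel satisfies $\JJ(\psi_j)$.
\item $\displaystyle\int_0^1\frac{\psi_c(s)}{s\,\psi_j(s)}\,ds<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:prev}
Kushida \cite{Kus} extended the theorem to base processes with jumps, following
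the scheme of \cite{LM} and starting from heat kernel estimates. Yang \cite{Yan}
proved an analogue of the equivalence of (a) and (c) for $p$-energies, with (c)
written as a dyadic series, and showed that (c) is needed even for one
non-constant function to have finite energy. His proof also avoids heat kernels.
It assumes the chain condition and the Poincar\'e and cutoff Sobolev
inequalities, and it uses H\"older continuous cutoff functions and discrete
convolutions.

Our measure $\nu$ is a discrete version of the L\'evy measure of
\cite[Section 4.1]{BKKL}, and Proposition \ref{p:energy} takes the place of
\cite[Lemma 4.2]{BKKL} and of \^Okura's formula \cite{Oku}. Comparing the jump
energy with $\int\langle f-P_tf,f\rangle\,\nu(dt)$ even when (c) fails is an idea
of \cite{LM}. The bounds of Proposition \ref{p:semigroup} are weak forms of known
consequences of the Harnack inequality \cite{HS,BGK}, and the devices in their
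proof are classical. These are the continuation of a solution by a constant to
negative times (see \cite[Chapter 5]{Sal}), the application of the Harnack
inequality to $m-u$ \cite{Mos}, the iteration of a one-step bound over nested
balls (compare \cite{HS,GH}), and the Cauchy--Schwarz argument for on-diagonal
lower bounds. Our contribution is to show that these devices and
\eqref{e:dich} are all that the theorem requires.
\end{remark}

\section{A subordinator with dyadic jumps}

The hypotheses of Theorem \ref{t:main} are in force from now on. By a \emph{flow}
we mean a function of the form
\[
u(t)=b+P_{t\vee0}f,\qquad t\in\bR,
\]
where $b\in\bR$ and $f\in L^2\cap L^\infty$. Thus $u(t)=u(0)$ for $t\le0$. We
first restate the Harnack inequality for flows.

\begin{lem}\label{l:harnack}
There are $\eta\in(0,1)$ and a function $\tau$ with
$\psi_c\lesssim\tau\le\psi_c$ such that the following holds. Let $u$ be a flow
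that is non-negative on $(-\infty,t+\tau(r)]\times B(x,r)$. If $u(0)$ is constant
on $B(x,r)$, or if $t\ge\psi_c(r)$, then
\[
\sup_{B(x,\eta r)}u(t)\le C_5\inf_{B(x,\eta r)}u(t+\tau(r)).
\]
\end{lem}

\begin{proof}
We first choose a radius at which the waiting time in Definition \ref{d:phi} is
not too short. Let $q=C_1/C_4$ and $\rho_i=q^ir/(1+C_4)$. By \eqref{e:sf}, there
is $n$, independent of $r$, for which the telescoping sum
$\sum_{i=0}^{n-1}[\psi_c(C_4\rho_i)-\psi_c(C_1\rho_i)]$ is at least
$\frac12\psi_c(C_4\rho_0)$. Let $\tau(r)$ be its largest term, $\rho$ the
corresponding radius, and $\eta=\delta q^n/(1+C_4)$. Then
$\psi_c(r)\lesssim\tau(r)\le\psi_c(r)$ and $\eta r\le\delta\rho\le\rho\le r$.
Take the cylinders of Definition \ref{d:phi} over $B=B(x,\rho)$, with
$a=t-\psi_c(C_1\rho)$. Then $Q_-$ begins at time $t$, while $Q$ and $Q_+$ end at
time $t+\tau(r)$.

By regularity there is $\chi\in\sF^c\cap C_{\mathrm c}(M)$ with $\chi=1$ on $B$.
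By strong locality, $\sE^c(\chi,g)=0$ for all $g\in\sF^c\cap C_{\mathrm c}(B)$.
Suppose that $u(0)=b'$ on $B$, and set
\[
v(s)=\begin{cases}b\chi+P_sf,&s>0,\\ b'\chi,&s\le0,\end{cases}
\qquad\qquad
v_\eps(s)=\frac1\eps\int_{s-\eps}^sv(s')\,ds'.
\]
(If instead $t\ge\psi_c(r)$, then $a>0$. We take $\eps<a$, and only positive
times occur below.) On $B$ we have $v=u$, and $u$ is continuous in time with
values in $L^2(B)$. Hence $v_\eps'(s)=(u(s)-u(s-\eps))/\eps$ in $L^2(B)$. On the
other hand, $v_\eps(s)$ is a multiple of $\chi$ plus
$w=\eps^{-1}\int_{(s-\eps)\vee0}^{s\vee0}P_{s'}f\,ds'$. This $w$ lies in the
domain of $\sL$, and $\sL w=(u(s)-u(s-\eps))/\eps$. So $v_\eps$ is caloric in
$Q$, where it is also bounded and non-negative. Apply $\PHI(\psi_c)$ to $v_\eps$,
let $\eps\downarrow0$, and use continuity in $L^2(B)$ to pass to the times $t$
and $t+\tau(r)$.
\end{proof}

The next lemma says that a flow is slow to enter a ball on which it initially
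vanishes.

\begin{lem}\label{l:decay}
There is $\gamma>0$ such that, if a flow $u$ satisfies $u(0)=0$ on $B(x,R)$ and
$u\le m$ on $\bR\times B(x,R)$, then
\[
u(t)\lesssim m\,e^{-\gamma R/r}\quad\text{on $B(x,R/2)$, for all $r>0$ and }
t\le2\psi_c(r).
\]
\end{lem}

\begin{proof}
Let $\theta=1-1/C_5$. By \eqref{e:sf}, there is a constant $L$ such that
$\tau(Lr)\ge2\psi_c(r)$ for all $r$. We show by induction on $n\ge0$ that
\[
u(t)\le\theta^nm\quad\text{on $B(x,R-nLr)$, for all } t\le2\psi_c(r).
\]
The case $n=0$ is the hypothesis. Assume the bound for $n$, and let
$z\in B(x,R-(n+1)Lr)$ and $t\le2\psi_c(r)$. On $B(z,Lr)$, the flow
$\theta^nm-u$ is non-negative up to time $t$, and it equals $\theta^nm$ at time
$t-\tau(Lr)\le0$. Lemma \ref{l:harnack} gives
$\theta^nm\le C_5(\theta^nm-u(t))$, that is $u(t)\le\theta^{n+1}m$, on
$B(z,\eta Lr)$. Countably many such balls cover $B(x,R-(n+1)Lr)$, which completes
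the induction. Now take $n=\lfloor R/(2Lr)\rfloor$.
\end{proof}

Put $T(r)=\psi_c(r)+\tau(r)$, so that $\psi_c(r)\le T(r)\le2\psi_c(r)$. The
following three facts are all that we need to know about the diffusion.

\begin{prop}\label{p:semigroup}
Let $x\in M$ and $r,R>0$, and let $A$ be a Borel set of finite measure.
\begin{enumerate}[(i)]
\item $P_t1=1$ for all $t>0$.
\item If $A\cap B(x,R)=\emptyset$, then
$P_{T(r)}\one_A\lesssim e^{-\gamma\eta R/r}\mu(A)/V(x,R)$ on $B(x,\eta R/2)$.
\item If $A\subset B(x,\eta r)$, then
$P_{T(r)}\one_A\gtrsim\mu(A)/V(x,r)$ on $B(x,\eta r)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Lemma \ref{l:decay} with $m=1$ gives
\begin{equation}\label{e:tail}
1-P_t\one_{B(x,R)}\lesssim e^{-\gamma R/r}
\quad\text{on $B(x,R/2)$, for } 0\le t\le2\psi_c(r).
\end{equation}
Let $R\to\infty$, and note that $r$ is arbitrary.

(ii) The flow $u(t)=P_{t\vee0}\one_A$ vanishes on $B(x,R)$ at time $0$, and
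$\int u(t)\,d\mu\le\mu(A)$. By Lemma \ref{l:harnack}, for every $t$,
\[
\sup_{B(x,\eta R)}u(t)\le C_5\inf_{B(x,\eta R)}u(t+\tau(R))
\le\frac{C_5\,\mu(A)}{V(x,\eta R)}.
\]
Now use Lemma \ref{l:decay} in the ball $B(x,\eta R)$, together with $\VD$.

(iii) Let $s=\psi_c(r)/2$. By \eqref{e:tail}, there is a constant $K\ge2$ such
that $P_s\one_{B(x,Kr)}\ge1/2$ on $B(x,r)$. By symmetry and the Cauchy--Schwarz
inequality,
\[
\frac{\mu(A)^2}{4}\le\langle P_s\one_A,\one_{B(x,Kr)}\rangle^2
\le V(x,Kr)\,\langle P_{2s}\one_A,\one_A\rangle
\le V(x,Kr)\,\mu(A)\sup_{B(x,\eta r)}P_{2s}\one_A.
\]
Conclude by Lemma \ref{l:harnack} with $t=2s=\psi_c(r)$, and by $\VD$.
\end{proof}

We now define
\begin{equation}\label{e:nu}
\nu=\sum_{k\in\bZ}\frac{1}{\psi_j(2^k)}\,\delta_{T(2^k)},
\end{equation}
where $\delta_t$ is the unit mass at $t$, and we let $\phi$ be given by
\eqref{e:phi}. Condition (c) is not assumed in the next proposition.

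\begin{prop}\label{p:energy}
There is a symmetric kernel $J$ satisfying $\JJ(\psi_j)$ such that, for every
$f\in L^2$,
\begin{equation}\label{e:main}
\iint_{x\ne y}(f(x)-f(y))^2J(x,y)\,\mu(dx)\,\mu(dy)
=\int\phi\,d\kappa_f\ \in[0,\infty].
\end{equation}
\end{prop}

\begin{proof}
The measure $\sigma_t(dx,dy)=\mu(dx)\,\bP_x(X_t\in dy)$ is symmetric, and by
Proposition \ref{p:semigroup}(i) both of its marginals equal $\mu$. Therefore
\[
\frac12\int(f(x)-f(y))^2\,d\sigma_t=\langle f-P_tf,f\rangle
=\int(1-e^{-\lambda t})\,\kappa_f(d\lambda).
\]
Integrating against $\nu$ gives \eqref{e:main} with the symmetric measure
$\widetilde J=\frac12\int\sigma_t\,\nu(dt)$ in place of $J\,d\mu\,d\mu$. It
remains to estimate $\widetilde J$ off the diagonal.

Fix $x_0\ne y_0$, and put $R=d(x_0,y_0)/2$, $U=B(x_0,\eta R/2)$ and $W=B(y_0,R)$.
We claim that, for Borel sets $E\subset U$ and $A\subset W$,
\begin{equation}\label{e:rect}
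2\widetilde J(E\times A)
=\sum_{k\in\bZ}\frac{\langle\one_E,P_{T(2^k)}\one_A\rangle}{\psi_j(2^k)}
\asymp\frac{\mu(E)\,\mu(A)}{V(x_0,R)\,\psi_j(R)}.
\end{equation}
For the lower bound, keep only the term with $3R\le\eta2^k<6R$. Since
$U\cup W\subset B(x_0,3R)$, Proposition \ref{p:semigroup}(iii) applies to it, and
$2^k\asymp R$. For the upper bound, note that $W\cap B(x_0,R)=\emptyset$. So we
may apply Proposition \ref{p:semigroup}(ii) to every term, and by \eqref{e:sf},
\[
\sum_{k\in\bZ}e^{-\gamma\eta R/2^k}\frac{\psi_j(R)}{\psi_j(2^k)}
\lesssim\sum_{2^k\ge R}\Big(\frac R{2^k}\Big)^{\beta_1}
+\sum_{2^k<R}\Big(\frac R{2^k}\Big)^{\beta_2}e^{-\gamma\eta R/2^k}\lesssim1.
\]

By the monotone class theorem, the comparison \eqref{e:rect} extends from
rectangles to all Borel subsets of $U\times W$. For $(x,y)\in U\times W$ we have
$R/2<d(x,y)<4R$, so $V(x,d(x,y))\psi_j(d(x,y))\asymp V(x_0,R)\psi_j(R)$.
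Countably many sets $U\times W$ cover $(M\times M)\setminus\diag$. By the
Radon--Nikodym theorem, $\widetilde J$ has a symmetric density there, and this
density satisfies $\JJ(\psi_j)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:sf}, the integral in (c) is comparable to
$\sum_{k\le0}\psi_c(2^k)/\psi_j(2^k)$, and $\sum_{k>0}1/\psi_j(2^k)$ is finite.
Since $T\asymp\psi_c$, condition (c) says exactly that the measure \eqref{e:nu}
is a L\'evy measure.

Condition (a) is a special case of what (b) asserts, so (b) implies (a).

Assume (a). The domain of the form is dense in $L^2$, so it contains a
non-constant $f$. The energy of $f$ is finite, and it is positive because the
kernel is positive almost everywhere. By $\JJ(\psi_j)$ and \eqref{e:main},
$0<\int\phi\,d\kappa_f<\infty$. Hence $\phi$ takes a value other than $0$ and
$\infty$. By \eqref{e:dich}, $\nu$ is a L\'evy measure, and (c) holds.

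Assume (c), and let $S$ be the subordinator given by $\nu$. By the spectral
theorem, the semigroup of $X\circ S$ is $\bE[P_{S_t}]=e^{-t\phi(-\sL)}$. Its
Dirichlet form is therefore $\sE^j(f,f)=\int\phi\,d\kappa_f$, on the set $\sF^j$
of those $f\in L^2$ for which this integral is finite. By Proposition
\ref{p:energy}, this form is of pure jump type and satisfies $\JJ(\psi_j)$.
Since $\phi(\lambda)\lesssim1+\lambda$, the space $\sF^c$ embeds continuously in
$\sF^j$. The embedding is dense, because for $f\in\sF^j$ the functions
$\one_{[0,n]}(-\sL)f\in\sF^c$ converge to $f$ in $\sF^j$. Thus
$\sF^c\cap C_{\mathrm c}(M)$ is dense in $\sF^j$ as well as in
$C_{\mathrm c}(M)$. So $(\sE^j,\sF^j)$ is regular, and (b) holds.
\end{proof}

\begin{remark}
If the sub-Gaussian heat kernel estimates and conservativeness are taken as
known, as they are in \cite{LM}, then Proposition \ref{p:semigroup} is immediate,
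with $T=\psi_c$ and suitable $\eta$ and $\gamma$. Lemmas \ref{l:harnack} and
\ref{l:decay} can then be omitted, and the whole proof consists of Proposition
\ref{p:energy} and the paragraphs that follow it.
\end{remark}

\end{document}
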